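# The largest commutative transformation semigroups, with exact stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi(n)=\max_t t^{n-t}$. We prove Paulista's conjecture that for $n\ge7$ the largest commutative semigroups of transformations of an $n$-set have order $\xi(n)+1$ and are null semigroups with an identity adjoined. The conjecture is the first case of an exact stability theorem, which also gives the largest commutative semigroups that are not of this shape. We further determine the maximum order under any lower bound on the number of idempotents, the maximum order in every ideal of the full transformation monoid for $n\ge 7$, and the asymptotic number of commutative subsemigroups.

## 1. Introduction

Let $X$ be a set of size $n$. Write $\mathcal T_n$ and $\mathcal P_n$ for the monoids of full and partial transformations of $X$. Maps act on the right, and a *monoid* of transformations always contains the identity map $1$. Put
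$$\xi(n)=\max_{1\le t\le n}t^{\,n-t}.$$
For $n\ge3$ the maximum is attained at a unique $t=\alpha(n)$ (Lemma 9).

### Previous results

Burns and Goldsmith [4] found the largest abelian permutation groups. Araújo, Bentz and Konieczny [1] found the largest commutative semigroups of partial injections. In $\mathcal T_n$, the largest semilattices have order $2^{n-1}$ (Araújo and Konieczny [3]; see also [8]). The largest null subsemigroups have order $\xi(n)$ (Cameron et al. [6]), as do the largest commutative nilpotent ones (Cain, Malheiro and Paulista [5]).

Paulista [8] extended the bound $\xi(n)$ to commutative subsemigroups with one idempotent, for $n\ge5$. For arbitrary commutative subsemigroups she proved that the maximum order is $2^{n-1}$ when $n\le6$, and at least $\xi(n)+1$ when $n\ge7$. She conjectured that this lower bound is exact and is attained only by her examples [8, Conjecture 7.5]. To our knowledge these are the best previous results, and no case $n\ge7$ had been proved.

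### The extremal monoids

Let $X=A\sqcup B\sqcup\{z\}$ with $A\neq\emptyset$. Let $N(A,B,z)$ be the null semigroup of all maps that send $A$ into $B\cup\{z\}$ and send $B\cup\{z\}$ to $z$. We call
$$M(A,B,z)=N(A,B,z)\cup\{1\}$$
a *standard monoid* of *weight* $|A|+|B|$. Its order is $(|B|+1)^{|A|}+1$. The largest order of a standard monoid of weight $m\ge 1$ is therefore $\ell(m)=\xi(m+1)+1$. Put $p(m)=\max\{2^m,\ell(m)\}$ and $p(0)=1$.

| $m$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\ell(m)$ | 2 | 3 | 5 | 10 | 28 | 82 | 257 | 1025 |
| $p(m)$ | 2 | 4 | 8 | 16 | 32 | 82 | 257 | 1025 |

For $m\ge6$ we have $p(m)=\ell(m)$, since $\xi(m+1)\ge3^{m-2}>2^m$.

Suppose that monoids $S_i$ act on sets $Y_i\sqcup\{z\}$ and fix $z$, where the $Y_i$ are disjoint. Their *wedge* consists of all maps on the union whose restriction to each $Y_i\cup\{z\}$ lies in $S_i$. It is isomorphic to $\prod S_i$.

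An *optimal monoid of weight $m$* is:

- for $0\le m\le5$, a wedge of $m$ standard monoids of weight $1$;
- for $m\ge6$, a standard monoid of weight $m$ and order $\ell(m)$.

It is commutative, acts on $m+1$ points, and has order $p(m)$.

### New results

**Theorem 1.** *For $n\ge3$, the maximum order of a commutative subsemigroup of $\mathcal T_n$ is $p(n-1)$. It is attained exactly by the optimal monoids of weight $n-1$. Thus for $n\ge7$ the maximum is $\xi(n)+1$, attained exactly by the monoids $M(A,B,z)$ with $|B|+1=\alpha(n)$.*

This proves the conjecture. To go beyond it, we measure how much of a commutative monoid $S$ looks standard. Write $x\to y$, and call this an *arrow*, if $y\in xS$ and $y\ne x$. A *core* of $S$ is a set $Z\subseteq X$ such that:

1. every idempotent of $S$ fixes all points of $Z$ or none, and some idempotent fixes none;
2. there are no $x,y,x'\in Z$ with $x\to y\to x'$, where $x=x'$ is allowed.

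Condition 2 says that $Z$ splits as $A\sqcup B$ with all arrows inside $Z$ going from $A$ to $B$. Let $\nu(S)$ be the largest size of a core. Then $\nu(S)\le n-1$, with equality exactly for the nontrivial submonoids of standard monoids (Lemma 10).

**Theorem 2 (exact stability).** *Let $n\ge3$ and $1\le m\le n-1$. Write $n-1=qm+r$ with $0\le r<m$. The maximum order of a commutative submonoid $S$ of $\mathcal T_n$ with $\nu(S)\le m$ is*
$$p(m)^q\,p(r).$$
*It is attained exactly by the wedges of $q$ optimal monoids of weight $m$ and one of weight $r$.*

*In particular, the maximum order of a commutative subsemigroup contained in no standard monoid is $2p(n-2)$. For $n\ge8$ this equals $2\xi(n-1)+2$, which is $o(\xi(n))$.*

**Theorem 3 (idempotents).** *Let $n\ge3$ and $0\le k\le n-2$. The maximum order of a commutative subsemigroup of $\mathcal T_n$ with more than $2^k$ idempotents is $2^kp(n-1-k)$. It is attained exactly by the wedges of $k$ standard monoids of weight $1$ and an optimal monoid of weight $n-1-k$.*

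**Theorem 4 (ideals).** *Let $n\ge7$ and $1\le k<n$. The maximum order of a commutative subsemigroup of $\mathcal T_n$ consisting of maps of rank at most $k$ is*
$$\xi(n,k)=\max_{1\le t<n}\ \sum_{j=1}^{k}\binom{t-1}{j-1}(j-1)!\,{n-t+1\brace j},$$
*where braces denote Stirling numbers of the second kind.*

**Theorem 5 (enumeration).** *As $n\to\infty$, the number of commutative subsemigroups of $\mathcal T_n$ is*
$$(1+o(1))\,\alpha(n)\binom{n}{\alpha(n)}2^{\xi(n)}.$$
*Almost all of them are null semigroups, with or without an adjoined identity.*

**Partial maps and commuting graphs.** Identify $\mathcal P_n$ in the usual way with the maps in $\mathcal T_{n+1}$ that fix a given point. Each extremal monoid in Theorems 1–3 has exactly one common fixed point. Hence these theorems transfer to $\mathcal P_n$, with total weight $n$ in place of $n-1$. In particular, for $n\ge6$ the largest commutative subsemigroups of $\mathcal P_n$ have order $\xi(n+1)+1$. Each consists of $1$ and all partial maps from $X\setminus B$ to $B$, where $|B|=\alpha(n+1)-1$.

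The commuting graph of a semigroup has the noncentral elements as vertices, two being adjacent when they commute. The centres of $\mathcal T_n$ and $\mathcal P_n$ are $\{1\}$ and $\{\emptyset,1\}$. So the clique numbers are $\xi(n)$ for $\mathcal T_n$ with $n\ge7$, and $\xi(n+1)-1$ for $\mathcal P_n$ with $n\ge6$. This settles Problems 7.1–7.4 of [8]. Proper ideals of $\mathcal T_n$ have empty centre, so Theorem 4 gives the clique numbers of their commuting graphs, whose diameters were studied in [2].

**Method.** We embed a commutative monoid in a product of monoids whose elements are permutations or nilpotent. This is an analogue of the Peirce decomposition; for partial injections, splitting along an idempotent is used in [1]. We then bound each factor in terms of one of its cores. The proofs of Theorems 1–4 are self-contained. The proof of Theorem 5 uses Mihăilescu's theorem [7].

## 2. Decomposition into layers

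We repeatedly use the following observation. If a commutative monoid $S$ acts on a set and $A$ is a subset, then the values of $s\in S$ on $A$ determine its values on $AS$, because $(xu)s=(xs)u$. In particular, an abelian permutation group $G$ with orbits $O_1,\dots,O_g$ satisfies
$$|G|\le\prod_i|O_i|\le 2^{\sum_i(|O_i|-1)}.\tag{1}$$

Let $Y\neq\emptyset$. Call a commutative monoid of transformations of $Y\sqcup\{0\}$ *local* if it contains the constant map to $0$, called the *zero map*, and each of its elements is a permutation or is nilpotent. Here *nilpotent* means that some power is the zero map. Every element of a local monoid fixes $0$.

Now let $S$ be any commutative submonoid of $\mathcal T_n$. Order its idempotents by $e\le f$ if $ef=e$. For $x\in X$, let $e_x$ be the product of all idempotents that fix $x$. An idempotent $f$ fixes $x$ if and only if $e_x\le f$. Since $e_x$ fixes $xs$, we have
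$$e_{xs}\le e_x\qquad(s\in S).\tag{2}$$

The *layers* $X_0,\dots,X_h$ are the classes of the equivalence relation $e_x=e_y$. We take $X_0$ to be the fixed set of the least idempotent $e_0$. This set is nonempty, is a layer, and is $S$-invariant.

For $s\in S$ put $s_0=s|_{X_0}$. For $i\ge1$ define $s_i$ on $X_i\sqcup\{0\}$ by
$$xs_i=\begin{cases}xs&\text{if }x\in X_i\text{ and }xs\in X_i,\\0&\text{otherwise.}\end{cases}$$
By (2), a point that leaves a layer never returns to it. Hence $s\mapsto s_i$ is a homomorphism. Let $S_i$ be its image.

**Lemma 6.** *The monoid $S_0$ is an abelian permutation group, and $S_1,\dots,S_h$ are local. The homomorphism $S\to S_0\times\dots\times S_h$ is injective. Moreover, $S$ has at most $2^h$ idempotents.*

*Proof.* Let $f$ be the idempotent power of $s$. If $f$ fixes $X_i$ pointwise, as it always does for $i=0$, then $s_i$ is a permutation. Otherwise $f$ fixes no point of $X_i$. The image of $f$ then misses $X_i$, so $s_i$ is nilpotent. The idempotent $e_0$ induces the zero map for every $i\ge1$. This proves the first assertion.

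Suppose that $s_i=s'_i$ for all $i$, and let $x\in X$. Put $y=xs$, $y'=xs'$, $f=e_y$ and $f'=e_{y'}$. Since $f$ fixes $xf$, we have $e_{xf}\le f$. Since $(xf)s=yf=y$, (2) gives $f\le e_{xf}$. So $xf$ and $y$ lie in the same layer, and $s$ maps the first to the second. Hence $s'$ does too, which gives $y'f=y$. By symmetry $yf'=y'$. Therefore
$$y'=yf'=yff'=yf'f=y'f=y.$$
Thus $s=s'$.

Finally, $S_0$ has one idempotent and each local monoid has two. ∎

## 3. Local monoids

Let $L$ be a local monoid on $Y\sqcup\{0\}$. Write $L=G\sqcup R$, where $G$ is its group of permutations and $R$ is its ideal of nilpotent elements. Put
$$B=YR\setminus\{0\},\qquad U=Y\setminus B.$$
Both sets are $G$-invariant. Let $A$ be a set of representatives of the $G$-orbits on $U$, and put
$$g=|A|,\qquad \mu=\prod_{x\in A}|xG|\le2^{|U|-g}.$$

Every sufficiently long product of elements of $R$ is zero, since it contains a high power of one of them. Each point of $B$ has a preimage in $Y$ under an element of $R$. Taking such preimages repeatedly must therefore lead to $U$. Hence $g\ge1$ and $B\subseteq UR=AR$.

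It follows that $Y\subseteq AL$, so elements of $L$ are determined by their values on $A$. Thus
$$|G|\le\mu\le 2^{|U|-g},\qquad |R|\le(|B|+1)^g.\tag{3}$$

For stability we need a bound in which $B$ is replaced by a subset containing no arrows.

**Lemma 7.** *There is a nonempty set $Z\subseteq Y$, satisfying condition 2 in the definition of a core, such that*
$$|L|\le2^{|Y|-|Z|}\,\ell(|Z|).$$
*If equality holds, then $Z=Y$ and $L$ is a standard monoid with fixed point $0$.*

*Proof.* Call a set *independent* if there is no arrow between two of its points. Let $W$ be a largest independent subset of $B$, and put
$$w=|W|,\qquad d=|B|-w,\qquad Z=A\cup W.$$
An arrow ending in $U$ is produced by an element of $G$, so it starts in the same orbit. Hence no arrow inside $Z$ ends in $A$. All arrows inside $Z$ therefore go from $A$ to $W$, and condition 2 holds.

Choose $A'\subseteq A$ minimal subject to $B\subseteq A'R$, and put $a=|A'|$. We count the elements of $R$ by choosing their values first on $A'$ and then on $A\setminus A'$.

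*Values on $A'$.* By minimality, for each $x\in A'$ there is a point $y_x\in B\cap xR$ that lies in no $x'R$ with $x'\in A'\setminus\{x\}$. Each set $xR$ is $L$-invariant, so the points $y_x$ form an independent set. Hence $a\le w$.

For $x\in A'$, the set $xR\subseteq B\cup\{0\}$ omits $a-1$ of these points. So the elements of $R$ have at most $(w+d+2-a)^a$ restrictions to $A'$. We claim that
$$(w+d+2-a)^a\le2^d(w+1)^a.\tag{4}$$
This is clear if $a=0$ or $a\ge d+1$. If $1\le a\le d$, then $a\le w$ gives
$$\Bigl(1+\frac{d+1-a}{w+1}\Bigr)^a\le\Bigl(\frac{d+1}{a}\Bigr)^a\le\binom{d+1}{a}=\binom da+\binom d{a-1}\le2^d,$$
which proves (4).

*Values on $A\setminus A'$.* Let $F$ be the set of elements of $R$ with a given restriction to $A'$. All members of $F$ agree on $B\cup\{0\}$. Fix $x\in A\setminus A'$ and put $V=xF\setminus\{0\}\subseteq B$.

Take $y=xs$ and $y'=xs'$ in $V$, with $s,s'\in F$. Suppose that $y'=yu$ for some $u\in R$. Since $xu\in B\cup\{0\}$,
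$$y'u=(xu)s'=(xu)s=yu=y'.$$
This is impossible, because $u$ is nilpotent and $y'\ne0$.

Consequently, points of $V$ chosen from distinct $G$-orbits form an independent set, and $V$ meets at most $w$ orbits. Each of these orbits has the form $xsG=(xG)s$, so it has at most $|xG|$ points. Thus $|xF|\le|xG|(w+1)$, and
$$|F|\le\mu\,(w+1)^{g-a}.$$

Together with (3) and (4), this gives
$$|L|\le\mu\bigl(1+2^d(w+1)^g\bigr)\le2^{|U|-g+d}\bigl(1+(w+1)^g\bigr)\le2^{|Y|-|Z|}\ell(|Z|).$$

Suppose that equality holds throughout. The middle inequality forces $d=0$, so $B=W$. Now (3) gives $|L|\le2^{|U|-g}+(w+1)^g$, which forces $|U|=g$. Hence $Z=Y$ and $G=\{1\}$. Since $B$ is independent and nilpotent maps fix no point of $Y$, every element of $R$ sends $B$ to $0$. Thus $L\subseteq M(A,B,0)$. As $|L|=\ell(|Y|)$, the two monoids are equal. ∎

## 4. The structure inequality

**Proposition 8.** *Let $n\ge3$ and let $S$ be a commutative submonoid of $\mathcal T_n$. There is a partition $n-1=n_1+\dots+n_j$ into positive integers $n_i\le\max\{1,\nu(S)\}$ such that $S$ has at most $2^j$ idempotents and*
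$$|S|\le\ell(n_1)\cdots\ell(n_j).$$
*If equality holds here, then $S$ is a wedge of standard monoids of weights $n_i$ and orders $\ell(n_i)$.*

*Proof.* For $i\ge1$, apply Lemma 7 to $S_i$ to obtain $Z_i\subseteq X_i$. The monoids $S$ and $S_i$ have the same arrows inside $X_i$. Also, $Z_i$ lies in a single layer other than $X_0$. Hence $Z_i$ is a core of $S$. By (1) and Lemmas 6 and 7,
$$|S|\le\prod_{i=0}^h|S_i|\le2^{|X_0|-1}\prod_{i=1}^h2^{|X_i|-|Z_i|}\ell(|Z_i|).$$
Since $\ell(1)=2$, the required partition consists of $|Z_1|,\dots,|Z_h|$ and enough parts equal to $1$. It has at least $h$ parts, so Lemma 6 gives the bound on idempotents.

Suppose that equality holds. Then $S\to\prod S_i$ is onto. For $i\ge1$ we have $Z_i=X_i$, and $S_i$ is standard of order $\ell(|X_i|)$. By (1), $S_0$ is transitive and $|X_0|\le2$.

Suppose that $|X_0|=2$. Since $n\ge3$, there is a point $x\in X_1$. By surjectivity, some $s\in S$ fixes $x$ and interchanges the two points of $X_0$. But $s$ then fixes $xe_0\in X_0$, a contradiction. So $X_0=\{z\}$.

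For each $i\ge1$, surjectivity provides an element that induces the identity on $X_i$ and the zero map on every other layer except $X_0$. Its fixed set is $X_i\cup\{z\}$, which is $S$-invariant by commutativity. Thus $S$ acts on this set as $S_i$, with $z$ in place of $0$. By surjectivity again, $S$ is the wedge of $S_1,\dots,S_h$. ∎

## 5. Proofs of Theorems 1–3

**Lemma 9.**

(a) *For $n\ge3$, the maximum defining $\xi(n)$ is attained at a unique $t=\alpha(n)$, and $\sqrt{n-1}\le\alpha(n)\le n-1$.*

(b) *The ratio $p(j+1)/p(j)$ equals $2$ for $0\le j\le4$ and is strictly increasing for $j\ge4$. Consequently,*
$$p(a)p(b)<p(a-1)p(b+1)\qquad(1\le a\le b,\ b\ge5).\tag{5}$$

*Proof.* (a) The function $(n-t)\ln t$ is strictly concave, so two maximisers would be consecutive. Powers of consecutive integers are coprime, whereas $\xi(n)\ge2$. So the maximiser $\alpha$ is unique, and $2\le\alpha\le n-1$. Comparing $\alpha$ with $\alpha+1$ and using Bernoulli's inequality gives
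$$\alpha\ge(1+1/\alpha)^{n-\alpha-1}\ge(n-1)/\alpha.$$

(b) By the table, it remains to show that $p(j)^2<p(j-1)p(j+1)$ for $j\ge5$. For $j=5$ this reads $32^2<16\cdot82$. For $j\ge6$, put $v=\xi(j+1)$ and $t=\alpha(j+1)$. Then
$$p(j-1)p(j+1)\ge(v/t+1)(vt+1)>(v+1)^2=p(j)^2.\qquad∎$$

**Lemma 10.** *Let $n\ge2$ and let $S$ be a commutative submonoid of $\mathcal T_n$. Then $\nu(S)\le n-1$, with equality if and only if $S\neq\{1\}$ and $S$ lies in a standard monoid.*

*Proof.* Every idempotent has a fixed point, so $X$ is not a core. A nontrivial submonoid of $M(A,B,z)$ contains the constant map to $z$ and has $A\cup B$ as a core.

Conversely, let $Z=X\setminus\{z\}$ be a core. By condition 1, $S$ contains the constant map to $z$, so all elements of $S$ fix $z$. Let $B$ be the set of heads of arrows inside $Z$, and let $A=Z\setminus B$. All these arrows start in $A$, and so $A\ne\emptyset$.

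If $s\in S$ fixes no point of $Z$, then $s\in N(A,B,z)$. Otherwise its idempotent power is $1$ by condition 1, so $s$ is a permutation. A point $x$ moved by $s$ would give $x\to xs\to x$ inside $Z$. Hence $s=1$. ∎

Call $\prod\ell(n_i)$ the *value* of a partition $(n_i)$. Two facts follow from the table.

- Breaking a part in $\{2,3,4,5\}$ into ones strictly increases the value.
- Breaking all parts of size at most $5$ into ones produces a partition of value $\prod p(n_i)$.

**Proof of Theorem 2.** Take a partition of $n-1$ of maximum value among those with all parts at most $m$. It has no part in $\{2,3,4,5\}$. If $m\le5$, it therefore consists of ones.

Suppose that $m\ge6$. There are at most five ones, since $2^6<\ell(6)$. Merge the ones, if any, into a single part. The original value equals the product of $p$ over the parts of this merged partition. If two of its parts satisfied $a\le b<m$, then $b\ge6$. Replacing them by $a-1$ and $b+1$, and then breaking small parts into ones, would increase the value by (5). So the merged partition is $(m,\dots,m,r)$, with $r$ omitted if it is zero.

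In both cases the unique maximising partition is obtained from $(m,\dots,m,r)$ by breaking the parts of size at most $5$ into ones. Its value is $p(m)^qp(r)$. Proposition 8 now gives the upper bound and shows that only the stated wedges can attain it.

These wedges have the required order. A core of such a wedge cannot contain the common fixed point. Nor can it meet two factors, since there is an idempotent that is the identity on one factor and constant on the others. So these wedges satisfy $\nu\le m$.

The statement about semigroups contained in no standard monoid follows by adjoining $1$, applying Lemma 10, and taking $m=n-2$. Finally, for $n\ge4$, Lemma 9(a) gives
$$\xi(n)\ge\alpha(n-1)\,\xi(n-1)\ge\sqrt{n-2}\;\xi(n-1),$$
so $2p(n-2)=o(\xi(n))$. ∎

**Proof of Theorem 1.** A commutative subsemigroup of maximum order contains $1$. Apply Theorem 2 with $m=n-1$. ∎

**Proof of Theorem 3.** A semigroup of maximum order again contains $1$. The partition given by Proposition 8 has at least $k+1$ parts, so we maximise the value over partitions of $n-1$ with at least $k+1$ parts.

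A maximiser has no part in $\{2,3,4,5\}$. It cannot have two parts $6\le a\le b$, because repeated use of (5) gives $\ell(a)\ell(b)<\ell(1)\ell(a+b-1)$. It therefore consists of ones and one further part $d$, where $d=1$ or $6\le d\le n-1-k$. Its value is $2^{n-1-d}\ell(d)$.

By Lemma 9(b), this value increases strictly along $d=1,6,7,\dots$. Hence $d=n-1-k$ if this number is at least $6$, and $d=1$ otherwise. In both cases the value is $2^kp(n-1-k)$. Proposition 8 gives the upper bound and the form of any monoid attaining it. The stated wedges have this order and have at least $2^{k+1}$ idempotents. ∎

## 6. Proof of Theorem 4

Let $|B|=t-1$. An element of $N(A,B,z)$ of rank $j$ is given by a partition of $A\cup\{z\}$ into $j$ blocks, together with an injection into $B$ of the blocks not containing $z$. So the sum in Theorem 4 counts the elements of rank at most $k$ in $N(A,B,z)$. These form a null semigroup, which proves the lower bound.

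The case $k=1$ is immediate, since distinct constant maps do not commute. Assume that $k\ge2$. Taking $t=2$ and $t=3$, and using $n\ge7$, we get
$$\xi(n,2)\ge2^{n-2}\ge n,\qquad \xi(n,k)\ge3^{n-3}\ge2^{n-1}\quad(k\ge3).\tag{6}$$

Let $S$ be a commutative submonoid of $\mathcal T_n$, and let $K$ be its set of elements of rank at most $k$. It suffices to show that $|K|\le\xi(n,k)$.

For $i\ge1$, let $U_i,B_i,A_i,G_i$ be the objects attached to $S_i$ in Section 3. Fix $z\in X_0$ and put $U_0=X_0\setminus\{z\}$, $B_0=\emptyset$ and $G_0=S_0$. Let $U=\bigcup U_i$ and $B=\bigcup B_i$, so that $X=U\sqcup B\sqcup\{z\}$.

Given points $y_i\in B$, we encode $s\in S$ by a map $\hat s\in N(U,B,z)$, defined on each $U_i$ as follows.

- If $s_i$ is nilpotent, then $\hat s$ agrees with $s_i$ on $U_i$, with $z$ in place of $0$.
- If $s_i$ is a permutation, then $\hat s|_{U_i}$ is the image of $s_i$ under a fixed injection $G_i\to\{z,y_i\}^{U_i}$. For $i\ge1$ we choose this injection to avoid the constant map to $z$.

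The injections exist because $|G_0|\le2^{|U_0|}$, and $|G_i|\le2^{|U_i|-1}$ for $i\ge1$.

The restriction $\hat s|_{U_i}$ determines $s_i$ once we know whether $s_i$ is a permutation. If $y_i\notin B_i$, it also tells us whether $s_i$ is a permutation. Moreover,
$$|U_0\hat s\cup\{z\}|\le|X_0|=|Xs\cap X_0|,\qquad |U_i\hat s\setminus\{z\}|\le|Xs\cap X_i|\quad(i\ge1).$$
Summing these inequalities gives $\operatorname{rank}\hat s\le\operatorname{rank}s$.

**Case 1: at least two of the $B_i$ are nonempty.** Choose $y_i\in B\setminus B_i$ for every $i$. By Lemma 6 the encoding is injective, so $|K|\le\xi(n,k)$.

In the remaining cases at most one $B_i$ is nonempty. If $B\ne\emptyset$, number the layers so that $B=B_1$.

**Case 2: $|B|\ge3$, or $B\ne\emptyset$ and $k=2$.** Take all $y_i$ equal to one point $y\in B$. The encoding is injective on the elements with $s_1$ nilpotent, and also on the elements with $s_1$ a permutation. An element of the second kind has rank at least $|X_1|+1\ge3$. If $K$ has no such element, in particular if $k=2$, we are done.

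Otherwise $k\ge3$ and $|B|\ge3$. Also $U\ne U_1$, since otherwise an element of the second kind would be a permutation of $X$, contrary to $k<n$. Fix $v\in U\setminus U_1$ and distinct points $y',y''\in B\setminus\{y\}$. Every $\hat s$ maps $U\setminus U_1$ into $\{z,y\}$.

For elements of the second kind, change the value of $\hat s$ at $v$ from $z$ to $y'$, or from $y$ to $y''$. The modified maps have rank at most $3$. The value at $v$ now distinguishes the two kinds, so the modified encoding is injective. Hence $|K|\le\xi(n,k)$.

**Case 3: $|B|\le2$ and $k\ge3$.** By (3), $|S_i|\le2^{|X_i|}$ whenever $i\ge1$ and $|B_i|\le1$. So if $|B|\le1$, then $|S|\le2^{n-1}$, and (6) applies.

If $|B|=2$, put $g=|A_1|$ and $u=|U_1|$, so that $1\le g\le u\le n-3$. Then
$$|S|\le2^{n-3-u}(2^{u-g}+3^g)\le2^{n-3-g}(1+3^g)\le3^{n-3}+1.$$
The last step is an equality if $g=n-3$. Otherwise it follows from $2(1+3^g)\le3^{g+1}$. Since $1\notin K$, (6) applies again.

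**Case 4: $B=\emptyset$ and $k=2$.** For $i\ge1$, each $s_i$ is a permutation or the zero map. If $|X_0|\ge3$, then $K$ is empty. If $|X_0|=2$, every $s\in K$ induces zero on all other layers, so $|K|\le2$. If $|X_0|=1$, every $s\in K$ is nonzero on at most one other layer, and that layer must be a single point. So $|K|\le n$, and (6) completes the proof. ∎

The hypothesis $n\ge7$ cannot be relaxed to $n\ge 6$. The optimal monoid on six points has $31$ elements of rank at most $5$, whereas $\xi(6,5)=27$.

## 7. Proof of Theorem 5

Write $\xi=\xi(n)\ge2^{n-2}$ and $\alpha=\alpha(n)\ge\sqrt{n-1}$.

*Semigroups outside the standard monoids.* A maximal commutative subsemigroup $S$ equals its own centraliser in $\mathcal T_n$. Represent maps by $n\times n$ zero-one matrices, and choose at most $n^2$ elements of $S$ with the same linear span as $S$. Then $S$ is the centraliser of these elements. So there are at most $n^{n^3}$ maximal commutative subsemigroups. By Theorem 2, each is standard or has order $o(\xi)$. Hence only $2^{o(\xi)}$ commutative subsemigroups lie in no standard monoid.

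*The main term.* There are $t\binom nt$ triples $(A,B,z)$ with $|B|+1=t$. Apart from $\{1\}$, the subsemigroups of $M(A,B,z)$ are its subsets containing the constant map to $z$. There are $2^{t^{n-t}}$ of these.

Consider two distinct triples $(A,B,z)$ and $(A',B',z')$ with $t=\alpha$. If $z\ne z'$, their null semigroups are disjoint. If $z=z'$, some point of $A$ lies in $B'$, so the null semigroups share at most $\xi/\alpha$ elements. The total overlap over all pairs of triples is therefore at most $(n2^n)^22^{\xi/\alpha+1}=2^{o(\xi)}$. By inclusion–exclusion, the triples with $t=\alpha$ contribute
$$(1+o(1))\,\alpha\binom n\alpha2^\xi$$
distinct subsemigroups.

*The terms with $|t-\alpha|\ge2$.* The second derivative of $(n-t)\ln t$ is at most $-2/n$ on $[1,n]$. Hence these $t$ satisfy $t^{n-t}\le e^{-2/n}\xi\le\xi-\xi/n$. Together they contribute at most $n2^n2^{\xi-\xi/n}=o(2^\xi)$.

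*The terms with $t=\alpha\pm1$.* For $u\in\{\alpha-1,\alpha\}$, put
$$D=(u+1)^{n-u-1}-u^{n-u}.$$
Then $D\equiv1\pmod u$. For large $n$ we have $u>3$, and both exponents are at least $2$ because $\xi>n^2$. By Mihăilescu's theorem [7], $8$ and $9$ are the only consecutive positive perfect powers, so $D\ne1$. Therefore
$$|D|\ge u-1\ge\sqrt{n-1}-2.$$
Consecutive coefficients $t\binom nt$ differ by a factor of at most $n$. Each of these two terms is thus at most $n\,2^{2-\sqrt{n-1}}=o(1)$ times the main term.

This proves the asymptotic formula. It also shows that almost all commutative subsemigroups lie in standard monoids, and so are null semigroups with or without an adjoined identity. ∎
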